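# Slow persuasion with many states and arbitrary payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** When does the Hamilton–Jacobi–Bellman equation identify the value of gradual persuasion? Escudé and Sinander proved that this value is a viscosity solution if there are two states and the sender's flow payoff is piecewise continuous. I allow any finite number of states, and give a necessary and sufficient condition on the information technology for their conclusion to hold for every bounded Borel payoff. Solutions need not be unique, even under their hypotheses, and I prove two comparison principles. The first requires a pointwise cone condition, which holds generically under expected utility. The second adds an integral inequality to the equation and covers every upper semi-continuous payoff. With three states, the value can depend on payoffs at a set of beliefs that no $C^2$ curve meets in positive length.

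## 1 Introduction

Small changes in beliefs can cause large changes in behaviour. An expert who releases evidence gradually therefore faces a control problem with a discontinuous payoff. Her problem is also degenerate, since she may stop experimenting, or run tests that move beliefs in some directions only.

Take a firm testing a drug that may be harmful, useless or effective, while a regulator continually revises the terms on which it can be sold. Profit jumps along the regulator's indifference lines. By choosing among trials, the firm may be able to push the public belief across these lines, move it along them or leave it on them.

Escudé and Sinander (2023; henceforth ES) study the two-state version of this problem. Their Theorem 1 says that the sender's value is a viscosity solution of the Hamilton–Jacobi–Bellman (HJB) equation whenever her flow payoff is piecewise continuous. They do not obtain uniqueness, and report knowing no comparison principle at that level of generality.

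My first result removes both restrictions. With any finite number of states, the value is a viscosity solution for *every* bounded Borel payoff if and only if the technology is *steerable*, meaning that the sender can quickly reach a nearby target belief (Theorem 1). Steerability is automatic in the model of ES. It holds whenever there are enough independent scalar signals. With three states, it holds exactly when the sender has two non-proportional experiments (Proposition 1).

I then turn to uniqueness, which can fail even under the hypotheses of ES. Theorem 2 shows that comparison holds, with no change in the notion of solution, if the experiments jointly span all directions and the upper envelope of the payoff can be approached through a cone at each belief. The cones may vary arbitrarily, and the discontinuities may be dense. This covers every expected-utility decision-maker with a compact set of actions, none of which is replicated by a lottery over the others (Corollary 1).

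Theorem 3 drops the spanning and cone conditions. For any technology and any bounded upper semi-continuous payoff, the value is the only viscosity sub-solution that satisfies an integral form of the opposite inequality. With two states, pointwise conditions identify the value for all Borel payoffs (Proposition 2). With three, it is not enough to check the equation almost everywhere on every $C^2$ curve (Proposition 3).

Two things are left incomplete. With four or more states, my explicit condition for steerability is only shown to be sufficient. With three or more states and a general Borel payoff, I identify the value as the smallest solution satisfying the integral inequality, rather than the only one.

### 1.1 Related literature

Apart from ES, the closest work is Soravia (2006), who proves comparison between suitable sub- and super-solutions of degenerate elliptic equations whose source jumps across Lipschitz hypersurfaces. His theorem gives uniqueness among continuous solutions. Theorem 2 concerns a narrower class of equations, but it permits dense discontinuities and compares arbitrary bounded semi-continuous functions, so that continuity is a conclusion. Approaching a discontinuity through a cone is an idea from that literature, going back to Soner (1986).

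For first-order equations, Garavello and Soravia (2004) exhibit non-uniqueness and identify the extremal solutions; Lemma 1 below is a routine counterpart. Bressan and Hong (2007) and Barles and Chasseigne (2024) restore uniqueness through inequalities on smooth strata. Proposition 3 shows why that remedy cannot cover arbitrary payoffs here. Ohavi (2026) announces comparison for general discontinuous equations, with solutions defined without envelopes. That statement cannot apply here: the solutions with $c>0$ in §3.2 are also solutions in his sense, and share their boundary values.

Measurable data are well understood under uniform ellipticity (Caffarelli, Crandall, Kocan and Święch, 1996; Criens, 2024; Durandard and Strulovici, 2024; de Feo, 2025), which the sender's problem lacks. With two states, her problem is one of optimal stopping. Proposition 2(a) is thus close to the variational characterisation of Lamberton and Zervos (2013); see also Bassan and Ceci (2002).

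I borrow several tools. The symmetry used throughout is the change of prior of Alonso and Câmara (2016). Smoothing super-solutions of convex equations is standard (Krylov, 2000). Theorem 3 is a short application of the occupation-measure duality of Fleming and Vermes (1989). Armstrong, Sirakov and Smart (2011) relate homogeneous solutions to the possibility of hitting a point. Lipnowski, Ravid and Shishkin (2024) study when tie-breaking is irrelevant in static persuasion.

### 1.2 Roadmap

Section 2 describes the model. The dynamic programming principle is in §3, and the comparison principles are in §4. Longer proofs are in the appendices.

## 2 Model

### 2.1 States and payoffs

The state lies in $\{0,1,\dots,d\}$. A full-support belief is a point of
$$\Omega=\Big\{p\in\mathbf R^d: p_i>0 \text{ for all } i,\ \textstyle\sum_i p_i<1\Big\}.$$
Beliefs never leave $\Omega$ in finite time, and a prior without full support merely gives a model with fewer states.

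The decision-maker chooses from a compact metric space $\mathcal A$. The flow payoffs $f_S$ and $f_D$ of sender and decision-maker are continuous on $\mathcal A\times\overline\Omega$. As in the equilibria of ES, the decision-maker acts myopically. Given a Borel tie-breaking rule, the sender's flow payoff is a bounded Borel function $u:\Omega\to\mathbf R$ of the belief.

Except in Corollary 1, I take $u$ to be an *arbitrary* bounded Borel function. Its upper and lower semi-continuous envelopes are $u^\star$ and $u_\star$. Time is scaled so that the sender's discount rate is one.

### 2.2 The sender's information provision

An experiment is a public signal with drift vector $m_\theta$ in state $\theta$ and standard Brownian noise. It is summarised by the matrix $Q_{ij}=(m_i-m_0)\cdot(m_j-m_0)$. While it runs, the belief is a martingale with covariance rate $\Sigma(p)Q\Sigma(p)$, where $\Sigma(p)=\operatorname{diag}(p)-pp^\top$. Scalar signals correspond to matrices $Q=mm^\top$ with $m\in\mathbf R^d$.

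**Definition 1.** A *technology* is a compact convex set $\mathcal Q$ of positive semi-definite $d\times d$ matrices that contains $0$. It is *spanning* iff it contains a positive definite matrix.

Write $\mathcal K(p)=\Sigma(p)\mathcal Q\Sigma(p)$. A *policy* from $p$ is a continuous $\Omega$-valued martingale $(P_t)$, on some filtered probability space, with $P_0=p$ and $d\langle P\rangle_t=A_t\,dt$ for some $A_t\in\mathcal K(P_t)$. The sender's value is
$$v[u](p)=\sup\ \mathbf E\int_0^\infty e^{-t}u(P_t)\,dt,$$
the supremum being over policies from $p$. I abbreviate $v[u]$ to $v$. The model of ES is the case $d=1$ and $\mathcal Q=[0,\lambda]$, where $\lambda=\bar\lambda/(r\sigma^2)>0$ in their notation.

## 3 The sender's value function

### 3.1 A three-action example

In the model of ES, let three actions pay the decision-maker $1-2p$, $0$ and $2p-1$. The sender earns $1$ from the middle action and $0$ from the others. If ties are broken in her favour, then $u=\mathbf 1_{\{1/2\}}$, which is piecewise continuous and upper semi-continuous. She experiments until the belief reaches $1/2$, and her value is
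$$v(p)=2\min\big\{p^\xi(1-p)^{1-\xi},\ p^{1-\xi}(1-p)^\xi\big\},\qquad \xi=\tfrac12+\sqrt{\tfrac14+\tfrac2\lambda}.$$

### 3.2 The HJB equation and viscosity solutions

The HJB equation is
$$w=u+H(p,D^2w),\qquad H(p,M)=\tfrac12\max_{A\in\mathcal K(p)}\operatorname{tr}(AM).\tag{HJB}$$

**Definition 2.** A *sub-solution* is a bounded upper semi-continuous $w:\Omega\to\mathbf R$ such that
$$w(p)\le u^\star(p)+H(p,D^2\phi(p))$$
whenever $\phi\in C^2(\Omega)$ and $w-\phi$ has a local maximum at $p$. A *super-solution* is a bounded lower semi-continuous $w$ such that
$$w(p)\ge u_\star(p)+H(p,D^2\phi(p))$$
whenever $w-\phi$ has a local minimum at $p$. A *viscosity solution* is both, and so is continuous.

This is the definition of ES, with boundedness in place of a boundary condition.

**Definition 3.** The technology is *steerable* iff for some $p\in\Omega$, we have $v[\mathbf 1_{\{p\}}](q)\to1$ as $q\to p$.

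**Theorem 1 (dynamic programming principle).** The following are equivalent.

1. The technology is steerable.
2. For every bounded Borel $u$, the value $v[u]$ is a viscosity solution of (HJB).

When they hold, the functions $v[u]$ with $0\le u\le1$ are equicontinuous.

**Proposition 1 (steerability).**

(a) If $\mathcal Q$ contains $mm^\top$ for $d$ linearly independent vectors $m$, then it is steerable.

(b) If $d\ge2$ and $\mathcal Q$ consists of multiples of one matrix, then it is not steerable.

(c) If $d=2$, then every technology not covered by (b) is steerable.

The proofs are in appendices B and C. By (a), the technology of ES is steerable. If $u$ has a limit at a vertex of the simplex, then $v$ has the same limit, because a belief martingale started near a vertex stays near it with high probability. Theorem 1 therefore contains the theorem of ES, including its boundary condition.

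**Three-action example, continued.** Every function $cv$ with $c\in[0,1]$ is a viscosity solution that vanishes at $0$ and $1$. Away from $1/2$, it solves (HJB) classically. At $1/2$, the sub-solution inequality holds because $c\le1$. The super-solution inequality there is vacuous if $c>0$, owing to the concave kink, and holds if $c=0$ because $u_\star=0$. So piecewise continuity does not imply comparison.

## 4 Comparison principles

### 4.1 Accessible payoffs

The trouble in the example is that the payoff at $1/2$ cannot be approached from nearby. The next definition excludes this.

**Definition 4.** The payoff $u$ is *accessible* iff for each $p\in\Omega$ and $\varepsilon>0$, there is a non-empty open cone $C\subseteq\mathbf R^d\setminus\{0\}$ with
$$\liminf_{q\to p,\ q\in p+C}u(q)\ge u^\star(p)-\varepsilon.$$

No uniformity in $p$ is required of the cone's direction, its aperture or the speed of convergence.

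**Theorem 2 (comparison).** Let the technology be spanning and $u$ accessible. Then every sub-solution lies below every super-solution. Furthermore $v[u_\star]=v=v[u^\star]$, and $v$ is the unique viscosity solution of (HJB).

The proof is in appendix D. The difficulty is that no one direction of approach works at all beliefs. I shift a super-solution in each of countably many directions, obtain a supermartingale inequality from each, and then combine these inequalities along the path of the belief.

Steerability is not needed, but spanning cannot simply be dropped. If $d=2$ and $\mathcal Q=[0,1]e_1e_1^\top$, then the odds of state $2$ against state $0$ never change. The indicator that these odds are at least one is accessible, and is its own, discontinuous, value.

Call an action $a$ *replicable* iff some lottery other than the point mass on $a$ gives the decision-maker the same payoff as $a$ at every belief.

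**Corollary 1.** Let the technology be spanning and each $f_D(a,\cdot)$ affine. Suppose that no action that is optimal somewhere in $\Omega$ is replicable. Then $u$ is accessible under every tie-breaking rule. Hence $v$ is the unique viscosity solution, and it does not depend on the rule.

*Proof.* Let $\mathcal A(p)$ be the set of optimal actions, and let $\bar u(p)=\max_{a\in\mathcal A(p)}f_S(a,p)$. Then $u^\star\le\bar u$, since $\bar u$ is upper semi-continuous.

Fix $p$, and write $\nabla a$ for the gradient of $f_D(a,\cdot)$. By hypothesis, $a\mapsto\nabla a$ maps $\mathcal A(p)$ homeomorphically onto the extreme points of the convex hull of its image. Exposed points are dense among extreme points (Straszewicz's theorem; Rockafellar, 1970, Theorem 18.6). So there are $a\in\mathcal A(p)$ and a unit vector $e$ such that $f_S(a,p)>\bar u(p)-\varepsilon$ and $a$ uniquely maximises $e\cdot\nabla a'$ over $a'\in\mathcal A(p)$.

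Suppose that $q_n\to p$, that $(q_n-p)/|q_n-p|\to e$ and that $a_n\in\mathcal A(q_n)$. Optimality gives $(\nabla a_n-\nabla a)\cdot(q_n-p)\ge0$. Every limit point $a'$ of $(a_n)$ thus lies in $\mathcal A(p)$ and has $e\cdot\nabla a'\ge e\cdot\nabla a$, so $a_n\to a$. Consequently $u>\bar u(p)-\varepsilon$ near $p$ in a narrow enough cone around $e$. This shows that $u$ is accessible and that $u^\star=\bar u$. Theorem 2 gives $v=v[\bar u]$. ∎

With finitely many actions, the hypothesis is generic. By Carathéodory's theorem, its failure requires at most $d+2$ of the payoff vectors in $\mathbf R^{d+1}$ to be affinely dependent.

It is then also necessary, if uniqueness is to hold for all $f_S$ and all rules. A replicable action can be chosen at a single belief $p$ and avoided elsewhere. If the sender values only that action, then $u=\mathbf 1_{\{p\}}$, and $0\neq v$ is a viscosity solution.

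### 4.2 Arbitrary payoffs

Definition 2 sees $u$ only through its envelopes, which in general do not determine the value. The following condition involves $u$ itself.

**Definition 5.** A *test* consists of a finite measure $\mu$ and a finite signed measure $\nu$, both compactly supported in $\Omega$, and a Borel map $A$ with $A(p)\in\mathcal K(p)$, such that
$$\tfrac12\int\operatorname{tr}(AD^2\phi)\,d\mu=\int\phi\,d\nu\qquad\text{for all }\phi\in C^2(\Omega).$$
A bounded Borel function $w$ is an *integral super-solution* iff $\int(w-u)\,d\mu\ge\int w\,d\nu$ for every test.

Tests with smooth densities give the HJB inequality in the sense of distributions. A point mass with $A=0$ gives $w\ge u$.

**Theorem 3 (comparison for arbitrary payoffs).**

(a) Let the technology be arbitrary and $u$ upper semi-continuous. Then every sub-solution lies below every integral super-solution, and $v$ is the only function that is both.

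(b) Let the technology be steerable. For every bounded Borel $u$, the value $v$ is the smallest integral super-solution. If $u$ is upper semi-continuous, then $v$ is the only viscosity solution that is an integral super-solution.

The proof is in appendix E. Upper semi-continuity is the assumption that ES maintain in their equilibrium analysis.

### 4.3 Two states vs. three

With two states, integrals can be avoided. Write $\alpha(p)=\lambda p^2(1-p)^2/2$, so that (HJB) reads $w=u+\alpha\max\{0,w''\}$.

**Proposition 2 (two states).** In the model of ES, let $u$ be bounded and Borel. Every super-solution is locally semi-concave, and hence twice differentiable a.e.

(a) The value $v$ is the only viscosity solution $w$ such that $w\ge u$ everywhere and $w\ge u+\alpha w''$ a.e., with equality a.e. on $\{w>u^\star\}$.

(b) If $u$ is continuous a.e., then every sub-solution lies below every super-solution that majorises $u$. So $v$ is the only viscosity solution that majorises $u$.

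(c) If $u$ is not continuous a.e., then the uniqueness in (b) fails for the payoff $u+kp^2$ whenever $k$ is large.

Part (b) supplies the comparison principle for piecewise continuous payoffs. The proof is in appendix F.

With more states, one might hope that it suffices to impose the equation almost everywhere on each $C^2$ submanifold. It does not.

**Proposition 3 (three states).** For $d=2$, there are a steerable spanning technology, a bounded continuous $g$ and a compact $K\subset\Omega$ such that the following hold for $u=g+\mathbf 1_K$.

(a) $K$ meets every $C^2$ curve in a set of zero length, and so has zero area.

(b) The function $w=v[g]$ is a quadratic polynomial. It majorises $u$, is a viscosity solution of (HJB), and satisfies (HJB) classically off $K$.

(c) $w\ne v[u]$.

The proof is in appendix G.

## Appendices

### A Preliminaries

I say 'for $f$' when the payoff $u$ in a definition is replaced by $f$.

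**Log-odds.** Identify $\Omega$ with $\mathbf R^d$ by $p_i=e^{x_i}/N(x)$, where $N(x)=1+\sum_ie^{x_i}$. Then $Dp(x)=\Sigma(p)$ and $N(x+h)\le e^{|h|}N(x)$. By Itô's formula, policies are the weak solutions of
$$dX_t=\big(Q_t\,p(X_t)-\tfrac12\operatorname{diag}Q_t\big)dt+Q_t^{1/2}dB_t,\qquad Q_t\in\mathcal Q.\tag{1}$$
The coefficients are bounded and Lipschitz in $x$. The drift and covariance are linear in $Q$, which ranges over a compact convex set. Three standard facts therefore apply.

- **(F1)** If $f$ is bounded and Lipschitz in $x$, then $v[f]$ is a viscosity solution for $f$, and it majorises every sub-solution for $f$ (Lions, 1983; Fleming and Soner, 2006).
- **(F2)** The laws of the policies from a given prior form a weakly compact set (El Karoui, Nguyen and Jeanblanc-Picqué, 1987).
- **(F3)** For a fixed continuous payoff, bounded locally uniform limits preserve sub- and super-solutions. Bounded decreasing limits preserve sub-solutions, and bounded increasing limits preserve super-solutions (Crandall, Ishii and Lions, 1992, §6).

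Define
$$L^QW=\tfrac12\operatorname{tr}(QD_x^2W)-\tfrac12\operatorname{diag}Q\cdot D_xW.$$
This operator annihilates $1$ and each $e^{x_i}$. So $\phi\mapsto N^{-1}L^Q(N\phi)$ annihilates affine functions of $p$, and thus equals its principal part $\frac12\operatorname{tr}(\Sigma Q\Sigma D_p^2\phi)$. It follows that $w$ is a sub-solution (super-solution) for $f$ exactly if $W=Nw$ is one of
$$W=F+\max_{Q\in\mathcal Q}L^QW,\qquad F=Nf.\tag{2}$$
This equation has constant coefficients. The requirement that $W/N$ be bounded is also invariant under translation.

**Lemma 1.** Let $f$ be bounded.

(a) If $f$ is upper semi-continuous and $f_j\downarrow f$ are bounded and Lipschitz, then $v[f_j]\downarrow v[f]$. Moreover, $v[f]$ is the largest sub-solution for $f$.

(b) If $f$ is lower semi-continuous, then $v[f]$ is a super-solution for $f$.

*Proof.* (a) Such $f_j$ exist: take $f_j(x)=\sup_y\{f(y)-j|x-y|\}$. The expected payoffs under $f_j$ are continuous functions on the compact set in (F2), and decrease to the expected payoff under $f$. Their maxima therefore decrease to $v[f]$. By (F1) and (F3), $v[f]$ is a sub-solution for each $f_j$, hence for $f$. Any sub-solution for $f$ is one for $f_j$, and so lies below every $v[f_j]$.

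(b) Take bounded Lipschitz $f_j\uparrow f$. Then $v[f_j]\uparrow v[f]$ by monotone convergence. By (F1) and (F3), $v[f]$ is a super-solution for each $f_j$, hence for $f$. ∎

For bounded Borel $w$ and $f$, call $w$ *$f$-excessive* iff
$$e^{-t}w(P_t)+\int_0^te^{-s}f(P_s)\,ds$$
is a supermartingale under every policy. No path regularity is required. An $f$-excessive function majorises $v[f]$. Fatou's lemma gives the following closure property.

- **(F4)** If $w_j$ is $f_j$-excessive, both sequences are uniformly bounded and $w_j\to w$ pointwise, then $w$ is $(\liminf f_j)$-excessive.

Given a smooth, compactly supported probability density $\rho$ on $\mathbf R^d$, let
$$R_\varepsilon f(x)=\frac1{N(x)}\int(Nf)(x+\varepsilon h)\rho(h)\,dh,\qquad0<\varepsilon\le1.$$
For bounded Borel $f$, these functions are smooth and uniformly bounded. They converge to $f$ at its Lebesgue points as $\varepsilon\to0$.

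**Lemma 2.** Let $w$ be a super-solution for a bounded lower semi-continuous $f$. Then
$$R_\varepsilon w\ge R_\varepsilon f+H(p,D_p^2R_\varepsilon w)\quad\text{on }\Omega,$$
and $R_\varepsilon w$ is $R_\varepsilon f$-excessive. If $w$ is continuous or the technology is spanning, then $R_\varepsilon w\to w$ everywhere.

*Proof.* Fix $Q\in\mathcal Q$, let $W=Nw$ and $F=Nf$, and set
$$W_\delta(x)=\min_{|y-x|\le1}\{W(y)+|x-y|^2/\delta\}.$$
On any compact set and for small $\delta$, the minimisers lie within $C\sqrt\delta$ of $x$, and $W_\delta$ is semi-concave. A smooth function touching $W_\delta$ from below at $x$ has a translate touching $W$ from below at a minimiser. So wherever $W_\delta$ is twice differentiable,
$$W_\delta(x)-L^QW_\delta(x)\ge\inf_{|y-x|\le C\sqrt\delta}F(y).$$
The singular part of $D^2W_\delta$ is negative semi-definite, so this also holds in distributions. Letting $\delta\to0$ and using lower semi-continuity gives $W-L^QW\ge F$ in distributions. Convolving, and then maximising over $Q$, yields the stated inequality. Excessiveness follows from Itô's formula and boundedness.

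Convergence is clear if $w$ is continuous. Suppose instead that some $Q\in\mathcal Q$ is positive definite. With $b=\frac12Q^{-1}\operatorname{diag}Q$, the function $\widetilde W=e^{-b\cdot x}W$ satisfies $\operatorname{tr}(QD^2\widetilde W)\le C$ locally, in the viscosity sense. After a linear change of variables and the subtraction of a quadratic, it is therefore superharmonic. A finite superharmonic function is lower semi-continuous and dominates its averages over centred balls. Hence all points are Lebesgue points of it, and so of $w$. ∎

### B Proof of Theorem 1

If 2 holds, then $v[\mathbf 1_{\{p\}}]$ is continuous and equals $1$ at $p$, which gives 1. For the converse, assume steerability, and normalise $u$ to take values in $[0,1]$.

*Step 1: steering is uniform.* Let $\kappa(y,x)=v[\mathbf 1_{\{x\}}](y)$, in log-odds. By Lemma 1, $y\mapsto N(y)\kappa(y,x)/N(x)$ is the largest sub-solution of (2) with $F=\mathbf 1_{\{x\}}$. By translation invariance, it equals $\Gamma(y-x)$ for a function $\Gamma$ that does not depend on $x$. Steerability says that $\Gamma(h)\to1$ as $h\to0$. Since
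$$1\ge\kappa(y,x)\ge e^{-|y-x|}\Gamma(y-x),$$
we have $\kappa(y,x)\to1$ uniformly as $|y-x|\to0$.

*Step 2: equicontinuity.* Let $f$ be Lipschitz with values in $[0,1]$. By (F1), Lemma 2 and (F4), $e^{-t}v[f](X_t)$ is a continuous supermartingale. Take a policy from $y$, and let $\tau$ be the first time it hits $x$. Optional stopping gives $v[f](y)\ge\mathbf E(e^{-\tau})\,v[f](x)$. Since $e^{-\tau}\ge\int_0^\infty e^{-t}\mathbf 1_{\{x\}}(X_t)\,dt$, it follows that
$$v[f](y)\ge\kappa(y,x)\,v[f](x).\tag{3}$$
Lemma 1 extends (3) to upper semi-continuous $f$.

A policy's payoff is the integral of $u$ against a Borel probability measure. So by the Vitali–Carathéodory theorem,
$$v[u]=\sup\{v[f]:0\le f\le u,\ f\text{ upper semi-continuous}\}.\tag{4}$$
Thus (3) holds for $u$. This gives $v[u](x)-v[u](y)\le1-\kappa(y,x)$, which proves equicontinuity.

*Step 3: the equation.* The family of functions $f$ in (4) is closed under finite maxima. So it contains an increasing sequence $(f_j)$ with $v[f_j]\to v$ on a countable dense set, and hence locally uniformly. We may also arrange that $f_j\ge g_j$, where $g_j\uparrow u_\star$ are non-negative and Lipschitz.

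Each $v[f_j]$ is a sub-solution for every bounded continuous majorant of $u^\star$. By (F3) the same is true of $v$, so $v$ is a sub-solution for $u$.

For $j\ge i$, Lemma 1 and Step 2 show that $v[f_j]$ is a locally uniform limit of values of Lipschitz payoffs that majorise $g_i$. It is thus a super-solution for $g_i$, and so is $v$. Letting $i\to\infty$ shows that $v$ is a super-solution for $u$. ∎

### C Proof of Proposition 1

Call $\Psi$ a *barrier* iff it is positively homogeneous of some degree $\gamma\in(0,1)$, is positive and $C^1$ off the origin, and has the following property for some $c>0$. For each $x\ne0$, some $Q\in\mathcal Q$ satisfies
$$\operatorname{tr}(QD^2\varphi(x))\le-c|x|^{\gamma-2}$$
for every $C^2$ function $\varphi$ that touches $\Psi$ from below at $x$.

Given a barrier, I claim that $W=\max\{0,1-k\Psi\}$ is a sub-solution of (2) with $F=\mathbf 1_{\{0\}}$ when $k$ is large. At the origin, and wherever $W=0$, use $Q=0$. At any other point, $|x|$ is small, and every $\phi$ touching $W$ from above satisfies
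$$\max_QL^Q\phi(x)\ge k\big(\tfrac c2|x|^{\gamma-2}-C|x|^{\gamma-1}\big)\ge1.$$
Lemma 1 now gives $v[\mathbf 1_{\{0\}}]\ge N(0)W/N$. So a barrier implies steerability.

(a) Use coordinates $y$ in the basis formed by the given vectors. Let
$$\gamma=\frac1{2d},\qquad S=\sum_i|y_i|^{1+\gamma},\qquad\Psi=S^{\gamma/(1+\gamma)}.$$
Wherever $y_i\ne0$,
$$\partial_{ii}\Psi=\gamma\Psi\,\frac{|y_i|^{\gamma-1}}S\Big(\gamma-\frac{|y_i|^{1+\gamma}}S\Big).$$
If $i$ maximises $|y_i|$, then the bracket is at most $-\gamma$. The $i$th scalar signal therefore has the property required of a barrier.

(b) Let $\mathcal Q$ consist of multiples of $Q$. If $Q\ell=0$ for some $\ell\ne0$, then by (1), $\ell\cdot X_t$ is monotone in a direction that does not depend on the policy. Any target is then unreachable from an open half-space that borders it.

Otherwise $Q$ is positive definite. Some linear image of $X$ is then a time-changed planar Brownian motion with bounded drift. By Girsanov's theorem, this a.s. misses any given point other than its starting point. In both cases, $v[\mathbf 1_{\{x\}}]$ vanishes at points arbitrarily near $x$.

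(c) Let $Q_1,Q_2\in\mathcal Q$ be linearly independent. Their sum is positive definite. So in suitable linear coordinates, both are diagonal and they sum to $I$. For small $\varepsilon>0$, the technology then contains positive multiples of $Q_\pm=I\pm\varepsilon\operatorname{diag}(1,-1)$.

In polar coordinates $(r,\vartheta)$, let $\psi=\log r-\frac\varepsilon{16}\cos4\vartheta$. Then
$$r^2\min_\pm\operatorname{tr}(Q_\pm D^2\psi)=\varepsilon\big(\cos4\vartheta-2|\cos2\vartheta|\big)+O(\varepsilon^2)\le-\varepsilon+O(\varepsilon^2).$$
Fix $\varepsilon$ so that the right-hand side is negative. The function $\Psi=e^{\gamma\psi}$ has $D^2\Psi=\gamma\Psi(D^2\psi+\gamma D\psi D\psi^\top)$, so it is a barrier for small $\gamma>0$. ∎

### D Proof of Theorem 2

**Lemma 3.** If $w$ is $f_n$-excessive for each member of a uniformly bounded sequence $(f_n)$, then it is $(\sup_nf_n)$-excessive.

*Proof.* By induction and (F4), it suffices to treat two functions. Let $\eta$ be a $[0,1]$-valued predictable process that is constant on each interval of a finite deterministic partition of time. Conditioning on one interval at a time shows that
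$$e^{-t}w(P_t)+\int_0^te^{-s}\big[\eta_sf_1(P_s)+(1-\eta_s)f_2(P_s)\big]ds$$
is a supermartingale. The predictable process $\mathbf 1_{\{f_1\ge f_2\}}(P_s)$ is a limit of such processes in $L^1(e^{-s}ds\otimes d\mathbf P)$. The supermartingale inequality passes to this limit. ∎

Let $w$ be a super-solution. For each closed ball $B\subset\mathbf R^d$ with rational centre and radius, fix a smooth density supported in $B$, and let $R^B_\varepsilon$ be the associated operator. By Lemma 2 and (F4), $w$ is $f_B$-excessive, where
$$f_B=\liminf_{j\to\infty}R^B_{1/j}u_\star.$$
Each $|f_B|$ is at most $\sup|u|$. So $w$ is $(\sup_Bf_B)$-excessive by Lemma 3.

Fix $p=p(x)$ and $\varepsilon>0$, and take a cone $C$ as in Definition 4. Since $C$ is open, the inequality there also holds with $u_\star$ on the left. Choose $B\subset\Sigma(p)^{-1}C$. For large $j$, we have $p(x+h/j)\in p+C$ for every $h\in B$. Hence $f_B(p)\ge u^\star(p)-\varepsilon$.

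Thus $\sup_Bf_B\ge u^\star$, and so $w\ge v[u^\star]$. By Lemma 1(a), $v[u^\star]$ majorises every sub-solution, which proves comparison.

By Lemma 1(b), we may take $w=v[u_\star]$. This yields $v[u_\star]=v=v[u^\star]$. So $v$ is both a sub- and a super-solution, and comparison makes it the only one. ∎

### E Proof of Theorem 3

*Integral super-solutions majorise $v$.* Take a policy from $p$, and let $\tau$ be its exit time from a compact neighbourhood of $p$ in $\Omega$. Define measures
$$\mu(E)=\mathbf E\int_0^\tau e^{-t}\mathbf 1_E(P_t)\,dt,\qquad\beta(E)=\mathbf E\big[e^{-\tau}\mathbf 1_E(P_\tau);\ \tau<\infty\big].$$
Let $A$ be the $\mu$-density of $E\mapsto\mathbf E\int_0^\tau e^{-t}\mathbf 1_E(P_t)A_t\,dt$. Since each $\mathcal K(q)$ is compact and convex, we may take $A(q)\in\mathcal K(q)$ for all $q$.

Itô's formula for $e^{-t}\phi(P_t)$ shows that $\mu$, $A$ and $\nu=\mu+\beta-\delta_p$ form a test. An integral super-solution $w$ therefore satisfies
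$$w(p)\ge\int u\,d\mu+\int w\,d\beta.$$
As the neighbourhood increases to $\Omega$, we have $\tau\to\infty$ a.s., and the right-hand side tends to the policy's payoff.

*The value is an integral super-solution.* Fix a test. For bounded Lipschitz $f$, Lemma 2 gives
$$\int(R_\varepsilon v[f]-R_\varepsilon f)\,d\mu\ge\tfrac12\int\operatorname{tr}(AD^2R_\varepsilon v[f])\,d\mu=\int R_\varepsilon v[f]\,d\nu.$$
Letting $\varepsilon\to0$ yields $\int(v[f]-f)\,d\mu\ge\int v[f]\,d\nu$. By Lemma 1(a) and bounded convergence, this extends to upper semi-continuous $f$. Since $v[f]$ is then also the largest sub-solution, part (a) follows.

For (b), take the sequence $(f_j)$ from Step 3 of appendix B. Enlarge it if necessary, so that also $\int(u-f_j)\,d\mu\to0$. The inequality for $f_j$ then passes to the limit. The last sentence of (b) follows from (a) and Theorem 1. ∎

### F Proof of Proposition 2

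By Lemma 2, a super-solution is a pointwise limit of smooth functions $\phi$ with $\alpha\phi''\le C$. It is therefore locally semi-concave. I use two further observations.

First, suppose that $w$ is bounded and locally semi-concave, with $w\ge u$ everywhere and $\alpha w''\le w-u$ a.e. *Then $w\ge v$.* Indeed, by the Itô–Tanaka and occupation-time formulae, the increments of the finite-variation part of $w(P_t)$ are at most
$$\frac{w-u}{2\alpha}(P_t)\,d\langle P\rangle_t\le(w-u)(P_t)\,dt,$$
so $w$ is $u$-excessive.

Secondly, let $w$ be a continuous sub-solution for $f$, with $w>f^\star$ on an interval. Every smooth function touching $w$ from above there has $\alpha\phi''\ge w-f^\star>0$. So *$w$ is convex on the interval, and $\alpha w''\ge w-f^\star$ there,* both a.e. and in distributions.

(a) Theorem 1 applies, and clearly $v\ge u$. For smooth compactly supported $\chi\ge0$, use the test $\mu=(\chi/\alpha)\,dp$, $A=2\alpha$, $\nu=\chi''dp$. Theorem 3 gives $\alpha v''\le v-u$ in distributions.

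Take a compact interval in $\{v>u^\star\}$ and the sequence $(f_j)$ of appendix B. For large $j$, we have $v[f_j]>f_j$ on this interval. The second observation gives $\alpha v[f_j]''\ge v[f_j]-u$ in its interior. In the limit, $\alpha v''\ge v-u$. So $v$ has the stated properties.

Let $w$ also have them. By the first observation, $z=w-v\ge0$. On $\{z>0\}$, we have $w>v\ge u^\star$. So $w$ is locally convex there, and $\alpha z''\ge z$ in distributions.

Suppose that $\{z>0\}$ has a non-empty component. A positive convex function cannot tend to zero at both ends of it. Hence $z$ is bounded away from zero near $0$ or near $1$. Integrating $z''\ge z/\alpha$ twice then shows that $z$ is unbounded, a contradiction.

(b) A super-solution $w\ge u$ is continuous, so $w\ge u^\star$. At a.e. point it is twice differentiable and $u_\star=u^\star$, so $\alpha w''\le w-u^\star$ a.e. The first observation gives $w\ge v[u^\star]$, and Lemma 1(a) completes the proof.

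(c) Choose a compact interval $J\subset(0,1)$ in which $\{u_\star<u^\star\}$ has positive measure. Let $u_1=u^\star+kp^2$. Let $u_2$ equal $u_\star+kp^2$ on $J$ and $u_1$ elsewhere. Both lie between the envelopes of $u+kp^2$, so their values are viscosity solutions for that payoff.

Since $v[p^2]-p^2$ is positive and continuous, both values strictly exceed $u_1$ on $J$ when $k$ is large. Both then majorise $u+kp^2$ everywhere. By (a), $v[u_i]=u_i+\alpha v[u_i]''$ a.e. on $J$, so the two values differ. ∎

### G Proof of Proposition 3

Fix $\bar p\in\Omega$, and let
$$\mathcal Q=\{Q\ge0:\operatorname{tr}(\Sigma(\bar p)Q\Sigma(\bar p))\le1\}.$$
This technology is spanning, and is steerable by Proposition 1(a). Let $w(p)=2|p-\bar p|^2$ and $g=w-H(\cdot,4I)$. Then $w$ is a classical solution for $g$, so $w=v[g]$ by Theorem 3.

Since $H(\bar p,4I)=2$, there is an open disc $V\subset\Omega$ around $\bar p$ on which $1<w-g\le2.1$ and $\mathcal K(p)$ contains every $A\ge0$ with trace $0.9$. Part (b) holds for any nowhere dense compact $K\subset V$, because then $u_\star=g$.

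I construct $K$ together with a test that $w$ fails. The construction adds ever faster oscillations, in the manner of Nash (1954).

*Step 1: the inductive claim.* Take a closed disc $V_0\subset V$ and a smooth probability density $\rho_0$ supported in its interior. Take a smooth $\chi\ge0$ that is compactly supported in $V$, is positive on $V_0$ and has integral $1/4$. Set $M_0=\rho_0e_1e_1^\top+\chi I$ and $h_0=0$.

Let $\mathcal C_k$ consist of two kinds of curve, parametrised by $t\in[0,1]$:

- the curves $(t,c(t))$ with $|c|$, $|c'|$ and $\operatorname{Lip}(c')$ at most $k$;
- the curves $(c(t),t)$ with the same bounds and $|c'|\le1/2$.

I claim that there are smooth functions $h_k:\mathbf R\to\mathbf R$ and $\rho_k\ge0$, and smooth symmetric matrix fields $M_k$, with the following properties. Here $\tau_k(p)=(1,h_k'(p_1))^\top$.

1. $\sup|h_k'|<1$, $\int\rho_k>3/4$, and the supports $K_k$ of $\rho_k$ decrease.
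2. $M_k-\rho_k\tau_k\tau_k^\top$ is positive definite on $V_0$, and $M_k=M_0$ off $V_0$.
3. $\int\operatorname{tr}((M_k-M_0)D^2\phi)\,dp=0$ for all $\phi\in C^2(\Omega)$.
4. For $k\ge1$, each curve in $\mathcal C_k$ lies in $K_k$ for a set of parameters of measure at most $5\cdot2^{-k}$.

*Step 2: bending.* Given stage $k-1$, let $\gamma=2^{-k}$ and
$$h_k(t)=h_{k-1}(t)+bs\sin(t/s).$$
Fix $b>0$ so small that, for every $s>0$, we have $\sup|h_k'|<1$ and $M_{k-1}-\rho_{k-1}\tau_k\tau_k^\top$ is positive definite on $V_0$. Let $\zeta(p)=p_2-h_k(p_1)$, and let $z(t)$ be the value of $\zeta$ along a curve in $\mathcal C_k$.

For curves of the second kind, $z'\ge1/2$. For those of the first kind, $z''=0$ a.e. on $\{z'=0\}$, which requires
$$|\sin(t/s)|\le s\,(k+\sup|h_{k-1}''|)/b.$$
Fix $s$ so small that this inequality holds on a subset of $[0,1]$ of measure at most $\gamma$. Since $\mathcal C_k$ is compact in $C^1$, there is then an $\eta>0$ such that $\{|z'|\le\eta\}$ has measure at most $2\gamma$ for every curve.

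The functions $z'$ share a Lipschitz constant. So there is a single finite partition of $[0,1]$ into intervals on which each of them varies by at most $\eta/2$. If such an interval $J$ contains a point where $|z'|>\eta$, then $z$ is monotone on $J$ and $|z'|$ varies there by a factor of at most two. For $\delta>0$, the set of $t\in J$ with $z(t)/\delta\in[0,\gamma]+\mathbf Z$ then has measure at most $2\gamma|J|+4\delta/\eta$.

Summing over intervals, for all small $\delta$ and every curve in $\mathcal C_k$,
$$\big|\{t:z(t)/\delta\in[0,\gamma]+\mathbf Z\}\big|\le5\gamma.\tag{5}$$

*Step 3: concentrating.* Let $\psi\ge0$ be smooth and $1$-periodic, with mean one and support in $[0,\gamma]+\mathbf Z$. Let $\Phi$ be periodic with $\Phi''=\psi-1$. Writing $\operatorname{cof}$ for the cofactor matrix, set
$$\rho_k=\rho_{k-1}\psi(\zeta/\delta),\qquad M_k=M_{k-1}+\operatorname{cof}D^2\big[\delta^2\rho_{k-1}\Phi(\zeta/\delta)\big].$$
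The cofactor matrix of a Hessian is divergence-free, which gives property 3. Since $\operatorname{cof}(D\zeta D\zeta^\top)=\tau_k\tau_k^\top$, we have
$$M_k-\rho_k\tau_k\tau_k^\top=M_{k-1}-\rho_{k-1}\tau_k\tau_k^\top+O(\delta)$$
uniformly. Integrating first in $p_2$ shows that $\int\rho_k\to\int\rho_{k-1}$ as $\delta\to0$. Together with (5), these facts give properties 1, 2 and 4 for small $\delta$.

*Step 4: the limit.* Let $K=\bigcap_kK_k$. Any $C^2$ curve in $\Omega$ is a countable union of arcs, each contained in a curve that belongs to $\mathcal C_k$ for all large $k$. Property 4 and Fubini's theorem therefore give (a).

The fields $M_k$ are positive semi-definite and share a compact support. By property 3 with $\phi=|p|^2$, each has $\int\operatorname{tr}M_k=3/2$. So a subsequence converges weakly to a positive semi-definite matrix-valued measure $M$ with $\operatorname{tr}M(\Omega)=3/2$. For $k\ge j$, we have $\int_{K_j}\operatorname{tr}M_k\ge\int\rho_k>3/4$. Since the sets $K_j$ are closed and decreasing, it follows that $\operatorname{tr}M(K)\ge3/4$.

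Let
$$\mu=\tfrac{10}9\operatorname{tr}M,\qquad A=\frac{dM}{d\mu},\qquad\nu=\tfrac12\sum_{i,j}\partial_{ij}(M_0)_{ij}\,dp.$$
By property 3 and the choice of $V$, these form a test. But
$$\int(w-u)\,d\mu\le\tfrac{10}9\big(2.1\cdot\tfrac32-\tfrac34\big)=\tfrac83<3=\int w\,d\nu.$$
So $w$ is not an integral super-solution for $u$. By Theorem 3, $v[u]$ is one, which proves (c). ∎
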